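\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\osc}{\operatorname*{osc}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Alexandroff-Bakelman-Pucci estimate and Harnack inequality for
equations that are elliptic on a sparse set of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.} We consider fully non-linear equations with a drift in $L^n$ which are known to be uniformly elliptic only where $|Du|$ belongs to a given Borel set $A$. We determine the sets $A$ for which the Harnack inequality holds. For source terms in $L^q$ with $q\ge n$, it holds if and only if $A$ has positive lower density at infinity. For $q$ slightly below $n$, it holds if and only if $A$ contains a half-line. In both cases we also obtain an Alexandroff-Bakelman-Pucci estimate, a weak Harnack inequality and a H\"older estimate.
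\end{quote}

\section{Introduction}

Building on work of Delarue \cite{delarue}, Imbert \cite{imbert} set out to extend the theory of Krylov and Safonov \cite{ks} to equations
\begin{equation}\label{eq:main}
F(x,u,Du,D^2u)=0,\qquad x\in\Omega\subset\R^n,
\end{equation}
which are uniformly elliptic for some values of the gradient only. His structure conditions are of the following form: for all $p$ in a set $G\subset\R^n$,
\begin{align}
F(x,u,p,X)\ge0&\ \Rightarrow\ \Pm(X)\le\sigma(x)|p|+c(x)|u|+f(x),\label{eq:super}\\
F(x,u,p,X)\le0&\ \Rightarrow\ \Pp(X)\ge-\sigma(x)|p|-c(x)|u|-f(x).\label{eq:sub}
\end{align}
Here $\mathcal P^\pm$ are the Pucci operators, and nothing is required when $p\notin G$. In \cite{imbert}, $G$ is the complement of a ball and $f$ is measured in $L^n$.

This paper answers two questions about the Harnack inequality for such equations: how small can $G$ be, and when can the exponent $n$ be lowered? For rotation invariant sets $G$, both answers are necessary and sufficient conditions.

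\paragraph{Known results.}
For $G=\{|p|\ge\gamma\}$, an Alexandroff-Bakelman-Pucci (ABP) estimate with $\sigma,f\in L^n$ is proved in \cite{imbert}, and a Harnack inequality is stated there for $f\in L^n$ and $\sigma\in L^s$, $s>n$. Imbert and Silvestre \cite{is} reported a gap in the proof of the latter. They proved the Harnack inequality for bounded drifts by touching solutions with cusps. Mooney \cite{mooney} then reached the critical class $\sigma\in L^n$ for strong solutions, using ideas of Safonov \cite{safonov}. Both papers note that $f$ may be taken in $L^n$.

Recently, Phan \cite{phan} allowed the equation to fail on an unbounded set of gradients, namely the union of a ball and a closed purely $1$-unrectifiable set. Outside the ball, such a set has measure zero. His drift and source are bounded, and he asks whether singular drifts can be treated.

For $G=\R^n$, source terms in $L^q$ with $q$ slightly below $n$ are admissible. This goes back to Fabes and Stroock \cite{fs}; see also \cite{escauriaza,cabre95}, and \cite{krylov,dk} for singular drifts. Sharp exponents for linear equations are given in \cite{ctw}. We know of no result below $L^n$ for equations that are switched off on an open set of gradients.

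\paragraph{Main results.}
Throughout, $n\ge2$, the ellipticity constants are $0<\lambda\le\Lambda$, and $S\ge1$ is fixed. By a solution we mean a continuous function satisfying the inequalities on the right of \eqref{eq:super}--\eqref{eq:sub}, in the viscosity sense, at gradients in $G$ (see Section~\ref{sec:prelim}).

\begin{thm}\label{thm:main}
There is $q_0\in(n/2,n)$, depending only on $n,\lambda,\Lambda,S$, with the following property. Let $A\subset[0,\infty)$ be a Borel set, $G=\{p:|p|\in A\}$ and $q\in[q_0,\infty]$. Consider the assertion that, for some constant $C$,
\begin{equation}\label{eq:HI}
\sup_{B_{1/2}}u\le C\Big(\inf_{B_{1/2}}u+\|f\|_{L^q(B_1)}+1\Big)
\end{equation}
for all $\sigma,c,f$ with $\|\sigma\|_{L^n(B_1)},\|c\|_{L^q(B_1)}\le S$ and all solutions $u\ge0$ in $B_1$.
\begin{enumerate}
\item[(a)] For $q\ge n$, it is true if and only if $\liminf_{s\to\infty}|A\cap[0,s]|/s>0$.
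\item[(b)] For $q_0\le q<n$, it is true if and only if $A$ contains a half-line.
\end{enumerate}
\end{thm}

In (a), the equation may thus be absent for all but an arbitrarily small fixed proportion of the large gradients, and $G$ may be nowhere dense. Part (b) lowers the exponent in the original setting of \cite{imbert,is,mooney}. We prove the estimates, in quantitative form, under either of the following assumptions.

\paragraph{Assumption (H1).}
$q=n$ and $G\supset\{p:|p|\in A\}\setminus\Sigma$. Here $\Sigma$ is a purely $1$-unrectifiable Borel set (it meets every Lipschitz curve in a set of zero length), and $A$ is a Borel set such that, for some $\gamma\ge0$ and $\delta\in(0,1]$,
\[
|A\cap[0,s]|\ge\delta s\qquad\text{for all }s\ge\gamma .
\]

\paragraph{Assumption (H2).}
$q_0\le q\le n$ and $G\supset\{p:|p|>\gamma\}$ for some $\gamma\ge0$.

\medskip
The choice $A=(\gamma,\infty)$ in (H1) answers the question of \cite{phan}. As in \cite{imbert}, the functions $\sigma,c,f$ are continuous, but the estimates depend only on their Lebesgue norms. We do not identify the best $q_0$, and we prove necessity only for rotation invariant sets.

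\paragraph{Additional comments.}
Each assumption calls for its own argument. Under (H1), the gradients at which a fixed family of cusps or paraboloids touches $u$ might all lie outside $G$. We therefore keep the vertex of a paraboloid fixed and increase its opening continuously. The length of the gradient at the contact point can jump down but never up, so it has to cross $A$. The resulting measure estimate also replaces the usual barrier. Sliding paraboloids come from Cabr\'e \cite{cabre97} and Savin \cite{savin}, and all dyadic openings are used in \cite{mooney}. The range of openings that we retain imitates the cusp of \cite{is}. The observation that $\Sigma$ is negligible on contact sets is Phan's.

Under (H2), one cannot remove $f$ by subtracting a solution of an auxiliary problem, because this changes the gradient. We construct instead a barrier that absorbs $f$ and is monotone in a prescribed direction. It is obtained by duality from an estimate for an adjoint equation with an arbitrary one-sided drift. That estimate combines the reverse H\"older approach of \cite{fs}, Serre's use of optimal transport potentials as test functions \cite{serre}, and Widman's hole filling \cite{widman}.

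In both cases, the passage from small to large drifts follows \cite{safonov,mooney}, and the final covering arguments are classical.

\paragraph{Organization of the article.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:abp} contains the ABP estimate, and Section~\ref{sec:harnack} states the Harnack inequality and its companions. In Section~\ref{sec:opt} we deduce Theorem~\ref{thm:main} and give an application. The main proofs are in Section~\ref{sec:proofs}, and two more routine ones are in Appendix~\ref{app}.

\paragraph{Notation.}
$B_r(x)$ is the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. We write $\|\cdot\|_s$ for the $L^s$ norm on the domain under consideration, and $s'=s/(s-1)$. The sets of subjets and superjets are $D^{2,-}u(x)$ and $D^{2,+}u(x)$, see \cite{cil}. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,S,q$ and, under (H1), on $\delta$. Unless stated otherwise, $C$ denotes such a constant.

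\section{Preliminaries}\label{sec:prelim}

\paragraph{Pucci operators and solutions.}
Let $\mathcal A$ be the set of symmetric matrices $a$ with $\lambda I\le a\le\Lambda I$. We set
\[
\Pm(X)=\min_{a\in\mathcal A}\tr(aX),\qquad\Pp(X)=\max_{a\in\mathcal A}\tr(aX).
\]
The operator $\Pm$ is superadditive. The functions $\sigma,c,f$ are always non-negative and continuous on the closure of the domain, and
\[
\|\sigma\|_n\le S,\qquad\|c\|_q\le S .
\]
A real-valued lower semi-continuous (lsc) function $u$ is a \emph{super-solution} if
\[
\Pm(X)\le\sigma(x)|p|+c(x)|u(x)|+f(x)
\]
whenever $(p,X)\in D^{2,-}u(x)$ and $p\in G$. A function $u$ is a \emph{sub-solution} if $-u$ is a super-solution for the set $-G$, and a \emph{solution} if it is both. Under \eqref{eq:super}--\eqref{eq:sub}, viscosity super- and sub-solutions of \eqref{eq:main} belong to these classes.

Under (H1) we put $K=2/\delta$. For $s>0$ with $s\ge\gamma$ we have $|A\cap(s,Ks)|\ge\delta Ks-s=s$, and therefore
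\begin{equation}\label{eq:log}
\int_{A\cap(s,Ks)}\frac{dv}v\ge\frac1K .
\end{equation}

\paragraph{A monotone barrier.}
The next lemma defines $q_0$. It is proved in Section~\ref{sec:barrier}, independently of all other results.

\begin{lem}[Monotone barrier]\label{lem:barrier}
There are $q_0\in(n/2,n)$ and $C$, depending only on $n,\lambda,\Lambda,S$, such that the following holds. Let $q\in[q_0,n]$, let $B$ be a ball of radius $\rho$ and let $|e|=1$. Let $\sigma,f\ge0$ be continuous on $\bar B$, with $\|\sigma\|_n\le S$ and $\|f\|_q<N$. Then there is a smooth function $\psi$ such that, on $\bar B$,
\[
-CN\rho^{2-n/q}\le\psi\le0,\qquad e\cdot D\psi>0,\qquad\Pm(D^2\psi)>\sigma|D\psi|+f .
\]
\end{lem}

\paragraph{Contact points.}
Let $B$ be a ball, $u$ an lsc function on $\bar B$ and $t\ge0$. The function
\[
\Phi(\xi)=\max_{x\in\bar B}\Big(\xi\cdot x-u(x)-\frac t2|x|^2\Big)
\]
is convex, and every maximizer belongs to $\partial\Phi(\xi)$. Where $\Phi$ is differentiable, the only maximizer is therefore $x(\xi)=D\Phi(\xi)$. We then set $p(\xi)=\xi-t\,x(\xi)$. The following lemma is proved in Appendix~\ref{app}.

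\begin{lem}[Contact points]\label{lem:contact}
Assume {\rm(H1)} and let $u$ be a super-solution in $B$ with $c=0$. Let $V$ be a Borel set of points $\xi$ at which $\Phi$ is differentiable, $x(\xi)\in B$ and $|p(\xi)|\in A$. After a null set is removed from $V$, the following hold.
\begin{enumerate}
\item[(a)] For $\xi\in V$, with $x=x(\xi)$ and $p=p(\xi)$,
\[
\lambda^n\le\big(n\Lambda t+\sigma(x)|p|+f(x)\big)^n\det D^2\Phi(\xi).
\]
\item[(b)] For $\xi\in V$, the set $D^{2,-}u(x(\xi))$ is non-empty and all its elements have first component $p(\xi)$.
\item[(c)] $\int_Vw(x(\xi))\det D^2\Phi(\xi)\,d\xi=\int_{x(V)}w$ for all Borel functions $w\ge0$.
\end{enumerate}
\end{lem}

\paragraph{Rescaling and truncating solutions.}
If $u$ is a super-solution, then $u(z+r\,\cdot)/\ell$ is a super-solution for the set $(r/\ell)G$. Assumptions (H1) and (H2) are preserved, with the same $\delta$, and the quantities $\gamma,\|\sigma\|_n,\|c\|_q,\|f\|_q$ become
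\begin{equation}\label{eq:scaling}
\frac{r\gamma}\ell,\qquad\|\sigma\|_n,\qquad r^{2-n/q}\|c\|_q,\qquad\frac{r^{2-n/q}}\ell\|f\|_q .
\end{equation}
Both assumptions are also preserved when $G$ is rotated or replaced with $-G$.

If $u\ge0$ is a super-solution and $L>0$, then $\min(u,L)$ is a super-solution with $(c,f)$ replaced by $(0,f+Lc)$. Indeed, where $u<L$ its subjets are subjets of $u$. At any other point it attains its maximum, so its subjets satisfy $X\le0$.

\section{An ABP estimate}\label{sec:abp}

\begin{thm}[ABP estimate]\label{thm:abp}
Assume {\rm(H1)} or {\rm(H2)}. Let $u$ be lsc on $\bar B_d$ and a super-solution in $B_d$ with $c=0$. Then
\[
\inf_{\partial B_d}u-\inf_{B_d}u\le C\big(\gamma d+d^{2-n/q}\|f\|_{L^q(B_d)}\big).
\]
\end{thm}

Under (H2) this is a special case of a comparison lemma that we shall use again.

\begin{lem}\label{lem:comp}
Assume {\rm(H2)}. Let $B$ be a ball of radius $\rho$, and let $u$ be lsc on $\bar B$ and a super-solution in $B$ with $c=0$. Let $\varphi\in C^2(\bar B)$ satisfy $\varphi\le u$ on $\partial B$ and $e\cdot D\varphi\ge\gamma$ in $B$, for some unit vector $e$. Then
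\[
\sup_B(\varphi-u)\le C\rho^{2-n/q}\big\|\big(f+\sigma|D\varphi|-\Pm(D^2\varphi)\big)^+\big\|_{L^q(B\cap\{u\le\varphi\})}.
\]
\end{lem}

\begin{proof}
Let $N$ be any number larger than the norm on the right. The set $Z=\{u\le\varphi\}\subset\bar B$ is compact. Hence there is a continuous $\tilde f\ge0$ on $\bar B$ with $\|\tilde f\|_q<N$ and $\tilde f\ge f+\sigma|D\varphi|-\Pm(D^2\varphi)$ on $Z$. Let $\psi$ be given by Lemma~\ref{lem:barrier} for $\tilde f$.

Suppose that $u-\varphi-\psi$ has a negative minimum, at a point $x$. Since $\psi\le0$, we have $x\in Z\cap B$. The vector $p=D(\varphi+\psi)(x)$ satisfies $e\cdot p>\gamma$, so $p\in G$. But at $x$,
\[
\Pm(D^2\varphi+D^2\psi)>\Pm(D^2\varphi)+\sigma|D\psi|+\tilde f\ge\sigma|p|+f,
\]
which is impossible. Thus $\varphi-u\le-\psi\le CN\rho^{2-n/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Under (H2), apply Lemma~\ref{lem:comp} to $\varphi=\inf_{\partial B_d}u+\gamma(x_1-d)$, and use $d^{2-n/q}\|\sigma\|_q\le Cd\|\sigma\|_n$.

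Under (H1), we use Alexandroff's weighted argument, as in \cite{imbert}. Let $m>0$ be the left-hand side, and take $t=0$ in the definition of $\Phi$. For $|\xi|<m/(2d)$, no maximizer lies on $\partial B_d$. Lemma~\ref{lem:contact} thus applies, up to a null set, to $V=\{\xi:|\xi|<m/(2d),\ |\xi|\in A\}$. For $\mu>\gamma+\|f\|_n$, parts (a) and (c) give
\[
\lambda^n\int_V\frac{d\xi}{(|\xi|+\mu)^n}\le\int_{B_d}\Big(\sigma+\frac f\mu\Big)^n\le(S+1)^n .
\]
If $\mu K^j\le m/(2d)$ for a positive integer $j$, then by \eqref{eq:log} the integral on the left is at least $n|B_1|2^{-n}j/K$. So $j$ is universally bounded, and $m\le Cd\mu$.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

In the four statements below we assume (H1) or (H2).

\begin{thm}[Weak Harnack inequality]\label{thm:whi}
There is a universal $\eps>0$ such that every super-solution $u\ge0$ in $B_1$ satisfies
\[
\|u\|_{L^\eps(B_{3/4})}\le C\Big(\inf_{B_{3/4}}u+\gamma+\|f\|_{L^q(B_1)}\Big).
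\]
\end{thm}

\begin{thm}[Local maximum principle]\label{thm:lmp}
For $s>0$, every sub-solution $u$ in $B_1$ satisfies
\[
\sup_{B_{1/2}}u\le C_s\big(\|u^+\|_{L^s(B_{3/4})}+\gamma+\|f\|_{L^q(B_1)}\big),
\]
where $C_s$ depends only on $s$ and on universal constants.
\end{thm}

Taking $s=\eps$ yields the Harnack inequality.

\begin{cor}[Harnack inequality]\label{cor:hi}
Every solution $u\ge0$ in $B_1$ satisfies
\[
\sup_{B_{1/2}}u\le C\Big(\inf_{B_{1/2}}u+\gamma+\|f\|_{L^q(B_1)}\Big).
\]
\end{cor}

\begin{cor}[Interior H\"older regularity]\label{cor:holder}
There is a universal $\alpha\in(0,1)$ such that every bounded solution $u$ in $B_1$ satisfies
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\gamma+\|f\|_{L^q(B_1)}\big).
\]
\end{cor}

\section{Optimality and an application}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both conditions are sufficient by Corollary~\ref{cor:hi}. For $q>n$, one first uses H\"older's inequality and enlarges $S$. For necessity we take $\sigma=c=0$ and test \eqref{eq:HI} on convex $C^1$ functions, which are always sub-solutions.

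(a) Fix $s>0$ and an open set $O\supset A\cap[0,s]$ with $|O|\le|A\cap[0,s]|+1$. Let $N=4(|O\cap[0,s]|+1)$. The map
\[
v\mapsto\frac1N\int_0^v\Big(\mathbf 1_O+\frac1s\Big)
\]
is an increasing homeomorphism from $[0,s]$ onto $[0,1/4]$. Let $w$ be its inverse, extended by $0$ on the left and by $s$ on the right, and set $u(x)=\int_0^{x_1}w$.

If $|Du(x)|=w(x_1)\in A$, then $w(x_1)\in O$, so $w$ is $N$-Lipschitz near $x_1$. Every subjet at $x$ then has $X\le Ne_1\otimes e_1$. Hence $u$ is a non-negative solution with $f\equiv\lambda N$. Since $u(0)=0$ and $\sup_{B_{1/2}}u\ge s/4$, inequality \eqref{eq:HI} gives $s\le C'(|A\cap[0,s]|+1)$ with $C'$ independent of $s$. So $A$ has positive lower density.

(b) Let $R>0$ with $R\notin A$, and let $\rho\in(0,1/2)$. Set $u(x)=R|x|$ for $|x|\ge\rho$, and $u(x)=R(|x|^2+\rho^2)/(2\rho)$ in $B_\rho$. Outside $B_\rho$ we have $Du\notin G$. Hence $u$ is a solution for any continuous $f$ with $0\le f\le n\lambda R/\rho$ which equals $n\lambda R/\rho$ in $B_\rho$ and vanishes outside $B_{2\rho}$. Since $q<n$, we have $\|f\|_q\to0$ as $\rho\to0$. Then \eqref{eq:HI} gives $R/2\le C$, so $A\supset(2C,\infty)$.
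\end{proof}

\paragraph{Oscillating degeneracies.}
Consider the equation
\[
b(|Du|)\,F_0(x,D^2u)=f_0(x),
\]
where $F_0$, $f_0$ and $b:[0,\infty)\to[0,1]$ are continuous and $\Pm\le F_0(x,\cdot)\le\Pp$. Assume only that $\int_0^sb\ge2\delta s$ for $s\ge\gamma$. Then $A=\{b\ge\delta\}$ satisfies (H1), and all the estimates above hold for viscosity solutions, with $f=|f_0|/\delta$. Examples are $b(s)=(\sin s)^+$ and $b(s)=(\sin\ln(1+s))^+$. In both, the operator vanishes on an unbounded open set of gradients, a situation not covered by \cite{imbert,is,mooney,phan}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the weak Harnack inequality}

There are four steps. Steps 1 and 2 prove the following lemma, under (H1) and (H2) respectively. Step 3 removes the smallness of the drift, and Step 4 estimates the level sets.

\begin{lem}[Small data]\label{lem:small}
There are universal $M>1$ and $h,\eta\in(0,1)$ with the following property. Let $u\ge0$ be lsc on $\bar B_5$ and a super-solution in $B_5$, with $c=0$ and $\max(\gamma,\|\sigma\|_n,\|f\|_q)\le\eta$.
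\begin{enumerate}
\item[(i)] If $|\{u\le M\}\cap B_5|\le\eta$, then $u>1$ in $B_1$.
\item[(ii)] If $u>M$ in $B_1$, then $u>h$ in $B_{1+h}$.
\end{enumerate}
\end{lem}

\paragraph{Step 1.}
Assume (H1) and let $M=8+24K^2$. Both parts of Lemma~\ref{lem:small} will follow from one estimate.

\begin{lem}[Measure estimate]\label{lem:key}
Let $u\ge0$ be lsc on $\bar B_5$ and a super-solution in $B_5$, with $c=0$ and $\gamma\le1$. Let $x_0\in B_2$ with $u(x_0)\le1$, and let $Y\subset B_1\cap\{u>M\}$ be open. Let $Z\subset B_5$ be a Borel set containing every $x\in B_5$ such that $u(x)\le M$ and
\begin{equation}\label{eq:loc}
|x-y|^2\le|x_0-y|^2+2u(x_0)
\end{equation}
for some $y\in Y$. Then
\[
|Y|\le C\int_Z(1+\sigma+f)^n .
\]
\end{lem}

\begin{proof}
For $t\ge1$ and $y\in Y$, let
\[
U(t,y)=\min_{x\in\bar B_5}\Big(u(x)+\frac t2|x-y|^2\Big).
\]
Comparison with $x_0$ shows that every minimizer $x$ satisfies \eqref{eq:loc}. In particular $|x-y|<4$ and $x\in B_5$. Likewise $U(1,y)\le8$.

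Let $r(t,y)$ be the least distance from $y$ to a minimizer, and set
\[
P(t,y)=t\,r(t,y),\qquad a(t)=4t^{1/3}.
\]
The function $U$ is continuous and $r$ is lsc. Hence
\[
W=\big\{(t,y)\in[1,\infty)\times Y:\ U\le M,\ P\in A,\ a(t)\le P\le Ka(t)\big\}
\]
is a Borel set. We claim that, for every $y\in Y$,
\begin{equation}\label{eq:cross}
\int_1^\infty\mathbf 1_W(t,y)\frac{dt}t\ge\frac1K .
\end{equation}

Fix $y$ and drop it from the notation. The function $U$ is concave in $t$, and $r(t)^2/2$ is a supergradient at $t$. So $r$ is non-increasing and $U'=r^2/2$ almost everywhere. It follows that $P$ and $P/a$ have \emph{no upward jumps}: their value at a point is at most their left limit and at least their right limit.

Let $\tau=\inf\{t\ge1:P(t)>Ka(t)\}$. For $1\le t<\tau$,
\[
U(t)\le8+\int_1^\infty8K^2s^{-4/3}\,ds=M .
\]
Since $u$ is lsc, $U(t)\to u(y)>M$ as $t\to\infty$. Thus $\tau<\infty$, and $P(\tau)\ge Ka(\tau)$ because there are no upward jumps. As $P(1)<a(1)$, we can define
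\[
\tau_0=\sup\{t\in[1,\tau]:P(t)\le a(t)\}.
\]
For the same reason $P(\tau_0)\le a(\tau_0)$, so $\tau_0<\tau$. On $(\tau_0,\tau)$ we have $a\le P\le Ka$ and $U\le M$. With $s=a(\tau_0)\ge4$, we also have $P(\tau_0)\le s$ and $P(\tau)\ge Ks$.

For $v\in(s,Ks)$, let $T(v)=\inf\{t\in[\tau_0,\tau]:P(t)\ge v\}$. The absence of upward jumps gives $P(T(v))=v$ and $T(v)\in(\tau_0,\tau)$. If $v<v'$, then $T(v)<T(v')$, and
\[
\frac{v'}v=\frac{T(v')\,r(T(v'))}{T(v)\,r(T(v))}\le\frac{T(v')}{T(v)} .
\]
So the map $\ln T(v)\mapsto\ln v$ is $1$-Lipschitz and does not increase outer measure. Since $(T(v),y)\in W$ for all $v\in A\cap(s,Ks)$, the claim \eqref{eq:cross} follows from \eqref{eq:log}.

Let $W_t=\{y:(t,y)\in W\}$. By \eqref{eq:cross} and Fubini's theorem,
\[
\frac{|Y|}K\le\int_1^\infty|W_t|\frac{dt}t=\int_1^2\sum_{k\ge0}|W_{2^kt}|\frac{dt}t .
\]
Hence there is $t_0\in[1,2]$ such that the numbers $t_k=2^kt_0$ satisfy
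\begin{equation}\label{eq:sum}
|Y|\le K\sum_{k\ge0}|W_{t_k}| .
\end{equation}

Fix $k$ and write $t=t_k$. The minimizers for $U(t,y)$ are the maximizers for $\Phi(ty)$. If $\Phi$ is differentiable at $\xi=ty$, then $|p(\xi)|=P(t,y)\le4t$. Lemma~\ref{lem:contact} therefore applies to a subset $V_k$ of full measure in $tW_t$. The set $Z_k=x(V_k)$ is contained in $Z$, because $u\le U\le M$ at the minimizers. Parts (a) and (c) give
\[
|W_{t_k}|=t^{-n}|V_k|\le\lambda^{-n}\int_{Z_k}(n\Lambda+4\sigma+f)^n .
\]
By part (b), a point $x\in Z_k$ determines the corresponding vector $p$, independently of $k$. The condition $a(t_k)\le|p|\le Ka(t_k)$ holds for at most $1+3\log_2K$ indices $k$. So the sets $Z_k$ have bounded overlap, and \eqref{eq:sum} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small} under {\rm(H1)}]
(i) Suppose that $u(x_0)\le1$ for some $x_0\in B_1$. Lemma~\ref{lem:key}, with $Y=B_1\cap\{u>M\}$ and $Z=B_5\cap\{u\le M\}$, gives $|B_1|-\eta\le C\eta$. This is false for small $\eta$.

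(ii) Let $h<1/4$, and suppose that $u(x_0)\le h$ for some $x_0\in B_{1+h}$. Then $|x_0|\ge1$, and we may assume that $x_0=|x_0|e_1$. Take
\[
Y=\{(y_1,y')\in\R\times\R^{n-1}:\ 1/4<y_1<1/2,\ |y'|<\sqrt h\}.
\]
For $y\in Y$, the right-hand side of \eqref{eq:loc} is at most $(1-y_1)^2+5h$. Expanding the left-hand side, we see that \eqref{eq:loc} implies
\[
(1-y_1)(|x|^2-1)+y_1|x-e_1|^2\le5h+2\sqrt h\,|x'|\le13h+\tfrac18|x-e_1|^2 .
\]
Moreover $u(x)\le M$ forces $|x|\ge1$. We may therefore take
\[
Z=\{x\in B_5:\ 1\le|x|^2\le1+26h,\ |x-e_1|^2\le104h\},
\]
whose measure is at most $Ch^{(n+1)/2}$. Lemma~\ref{lem:key} gives
\[
h^{(n-1)/2}\le C\big(h^{(n+1)/2}+\eta^n\big),
\]
with $C$ independent of $h$. This is false if first $h$ and then $\eta$ are chosen small.
\end{proof}

\paragraph{Step 2.}
We now assume (H2). We take the cusp and the radial barrier used in \cite{is}, and apply Lemma~\ref{lem:comp} in a ball around each contact point.

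\begin{proof}[Proof of Lemma~\ref{lem:small} under {\rm(H2)}]
Let $M=17$.

(i) Suppose that $u\le1$ at some point of $B_1$. For $y\in Y=B_1\cap\{u>M\}$, let $z$ minimize $u(x)+10|x-y|^{1/2}$ over $\bar B_5$. The minimum is at most $1+10\sqrt2<16$. Hence $r=|z-y|$ satisfies $0<r^{1/2}<8/5$, and $B=B_{r/2}(z)$ has closure in $B_5$. On $\bar B$, set
\[
\varphi(x)=u(z)+10r^{1/2}-10|x-y|^{1/2}+r^{1/2}\Big(\frac14-\frac{|x-z|^2}{r^2}\Big).
\]
Then $\varphi\le u$ on $\partial B$, $\varphi\le M$, and $\varphi(z)-u(z)=r^{1/2}/4$. Also $|D\varphi|+|D^2\varphi|\le Cr^{-3/2}$. For $x\in B$, the angle between $y-x$ and $e=(y-z)/r$ is at most $\pi/6$, and $|x-y|\le3r/2$. Thus
\[
e\cdot D\varphi\ge\big(5/\sqrt2-1\big)r^{-1/2}\ge1\ge\gamma .
\]
Lemma~\ref{lem:comp} gives $r^{1/2}\le Cr^{1/2-n/q}\|1+\sigma+f\|_{L^q(B\cap\{u\le M\})}$, and so
\[
r^n\le C\int_{B_{2r}(y)\cap B_5\cap\{u\le M\}}(1+\sigma+f)^q .
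\]
The balls $B_{2r}(y)$ cover $Y$. By Vitali's covering lemma,
\[
|B_1|-\eta\le|Y|\le C\int_{B_5\cap\{u\le M\}}(1+\sigma+f)^q\le C\eta,
\]
which is false for small $\eta$.

(ii) Let $\beta=n\Lambda/\lambda$ and $\varphi_0(x)=(4|x|)^{-\beta}-16^{-\beta}$. On the ring $\{1/4\le|x|\le5\}$ we have $\Pm(D^2\varphi_0)>0$ and $\varphi_0<1$. Suppose that $\varphi_0-u$ has a positive maximum $m$ on this ring, at a point $z$. Then $1\le|z|<4$. On the closure of $B=B_{1/2}(z)$, set
\[
\varphi(x)=\varphi_0(x)-m+\kappa\big(\tfrac14-|x-z|^2\big),\qquad e=-z/|z| .
\]
For a small universal $\kappa>0$, we have $\Pm(D^2\varphi)\ge0$ and $e\cdot D\varphi\ge\kappa$ in $B$. Also $\varphi\le u$ on $\partial B$. If $\eta\le\kappa$, Lemma~\ref{lem:comp} gives $\kappa/4\le C\eta$, which is false for small $\eta$. Hence $u\ge\varphi_0$ on the ring, and (ii) holds with $h=8^{-\beta}-16^{-\beta}$.
\end{proof}

\paragraph{Step 3.}
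From now on we assume (H1) or (H2). As in \cite{safonov,mooney}, we propagate positivity along a sphere near which the drift is small.

\begin{lem}[Growth lemma]\label{lem:growth}
There are universal $\eps_0,\theta\in(0,1)$ with the following property. Let $r\le1$, $\ell>0$, and let $u\ge0$ be a super-solution in $B_{2r}(z)$ with $c=0$. If
\[
\gamma+r^{2-n/q}\|f\|_q\le\eps_0\ell\qquad\text{and}\qquad|\{u\le\ell\}\cap B_r(z)|\le\eps_0|B_r|,
\]
then $u>\theta\ell$ in $B_r(z)$.
\end{lem}

\begin{proof}
By \eqref{eq:scaling} we may assume that $z=0$ and $r=\ell=1$. Fix $y\in B_1$. Let $N=\lceil(S/\eta)^n\rceil$ and $\rho=1/(40N)$. Divide $\{1/4<|x-y|<1/2\}$ into $N$ concentric shells of width $10\rho$. On one of them, the $L^n$ norm of $\sigma$ is at most $\eta$. Let $\Gamma=\partial B_s(y)$ be its middle sphere. Then $\|\sigma\|_{L^n(B_{5\rho}(x))}\le\eta$ for all $x\in\Gamma$.

The point $z_0\in\Gamma$ closest to the origin has $|z_0|=\big||y|-s\big|\le3/4$, so $B_{5\rho}(z_0)\subset B_1$. Since $n\ge2$, every point of $\Gamma$ is the end of a chain $z_0,\dots,z_J$ in $\Gamma$ with $|z_{j+1}-z_j|\le h\rho$, where $J$ is universal.

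Set $\kappa=h/M$, and take $\eps_0$ so small that $\eps_0|B_1|\le\eta\rho^n$ and $M\kappa^{-J}\eps_0\le\eta$. Lemma~\ref{lem:small}(i), applied to $Mu(z_0+\rho\,\cdot)$, gives $u>\kappa$ in $B_\rho(z_0)$. Suppose that $u>\kappa^{j+1}$ in $B_\rho(z_j)$ for some $j<J$. Lemma~\ref{lem:small}(ii), applied to $M\kappa^{-j-1}u(z_j+\rho\,\cdot)$, gives $u>\kappa^{j+2}$ in $B_\rho(z_{j+1})$. Hence $u>\kappa^{J+1}$ on $\Gamma$.

Theorem~\ref{thm:abp} in $B_s(y)$ now gives $u(y)\ge\kappa^{J+1}-C\eps_0$. We take $\theta=\kappa^{J+1}/2$ and decrease $\eps_0$.
\end{proof}

\paragraph{Step 4.}
We use the ink-spots lemma of Krylov and Safonov in the form of \cite[Lemma~2.1]{is}. Let $E\subset E'$ be open subsets of a ball $B$, with $|E|\le(1-\eps_0)|B|$. Suppose that every ball $B'\subset B$ with $|E\cap B'|>(1-\eps_0)|B'|$ is contained in $E'$. Then $|E|\le(1-5^{-n}\eps_0)|E'|$.

\begin{proof}[Proof of Theorem~\ref{thm:whi}]
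Let $D=\gamma+\|f\|_q$, and fix a universal $r_0\le1/8$ such that
\begin{equation}\label{eq:r0}
r_0^{2-n/q}S\le\eps_0/8 .
\end{equation}
Let $B=B_{r_0}(z)$ with $z\in B_{3/4}$. Take $\ell_0>\inf_Bu+2D/\eps_0$, and set $\ell_k=\theta^{-k}\ell_0$ and $E_k=B\cap\{u>\ell_k\}$. For $\ell\ge\ell_0$, the function $\min(u,2\ell)$ is a super-solution with no zeroth order term and with source $f+2\ell c$. For $r\le r_0$,
\[
\gamma+r^{2-n/q}\|f+2\ell c\|_q\le D+\eps_0\ell/4\le\eps_0\ell .
\]
By Lemma~\ref{lem:growth} with $\ell=\ell_{k+1}$, every ball $B'\subset B$ with $|E_{k+1}\cap B'|>(1-\eps_0)|B'|$ is contained in $E_k$. Since $B\not\subset E_k$, this also shows that $|E_{k+1}|\le(1-\eps_0)|B|$. The ink-spots lemma gives $|E_k|\le(1-5^{-n}\eps_0)^k|B|$. Hence, for a small universal $\eps>0$,
\[
\|u\|_{L^\eps(B_{r_0}(z))}\le C\Big(\inf_{B_{r_0}(z)}u+D\Big).
\]
If $|z'-z|\le r_0$, then $\inf_{B_{r_0}(z')}u\le C\|u\|_{L^\eps(B_{r_0}(z))}$, because the two balls overlap in a set of universal measure. Any two points of $B_{3/4}$ are joined by a universal number of such steps, and a universal number of such balls cover $B_{3/4}$. The theorem follows.
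\end{proof}

\subsection{Proof of the local maximum principle}

\begin{proof}[Proof of Theorem~\ref{thm:lmp}]
Let $d(x)=3/4-|x|$ and $D=\gamma+\|f\|_q$. The upper semi-continuous function $d^{n/s}u^+$ attains its maximum on $\bar B_{3/4}$ at a point $z$. Since $d\ge1/4$ in $B_{1/2}$, it is enough to bound this maximum. We may assume that it is positive and that $m=u(z)\ge4D/\eps_0$.

Choose $\beta\in(0,r_0]$ with $(1-2\beta)^{-n/s}\le1+\theta/2$, and set $r=\beta d(z)$. In $B_{2r}(z)$ we have $d\ge(1-2\beta)d(z)$, so that
\[
v=(1+\theta/2)m-u^+\ge0 .
\]
By the truncation argument of Section~\ref{sec:prelim}, $v$ is a super-solution in $B_{2r}(z)$ for $-G$, with no zeroth order term and with source $f+2mc$. By \eqref{eq:r0}, the first hypothesis of Lemma~\ref{lem:growth} holds with $\ell=m/2$. Its conclusion fails, since $v(z)=\theta\ell$. Therefore
\[
|\{v\le m/2\}\cap B_r(z)|>\eps_0|B_r| .
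\]
On this set $u^+\ge m/2$. Hence $(m/2)^s\eps_0|B_1|\beta^nd(z)^n\le\int_{B_{3/4}}(u^+)^s$, which is the required bound.
\end{proof}

\subsection{Construction of the monotone barrier}\label{sec:barrier}

In this subsection, constants depend only on $n,\lambda,\Lambda,S$. Lemma~\ref{lem:barrier} is dual to the following estimate. Note that no bound on $\nu$ is assumed, only a sign.

\begin{lem}[Adjoint estimate]\label{lem:adjoint}
There are $s>n'$ and $C$ with the following property. Let $\sigma\ge0$ be a Borel function with $\|\sigma\|_{L^n(\R^n)}\le2S$. Let the functions $g,\nu\ge0$, the vector field $b$ and the symmetric matrix field $m$ be smooth and compactly supported in $B_2$. Assume that $\lambda gI\le m\le\Lambda gI$ and $|b|\le\sigma g$, and set
\[
k=\sum_{i,j}\partial_{ij}m_{ij}-\operatorname{div}b-\partial_1\nu .
\]
Then $\|g\|_s+\|\nu\|_1\le C\|k\|_1$.
\end{lem}

\begin{proof}
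By homogeneity we may assume that $\|k\|_1\le1$.

\emph{A local inequality.} Let $B=B_r(z)$ be any ball and $2B=B_{2r}(z)$. We claim that
\begin{equation}\label{eq:cacc}
\|g\|_{L^{n'}(B)}+\int_B\nu\le C\int_{2B\setminus B}\Big(\frac gr+\sigma g+\nu\Big)+Cr\int_{2B}|k| .
\end{equation}
Let $w\ge0$ with $\|w\|_{L^n(B)}=1$. The measure $\mu=\lambda^{-n}(w+\sigma)^n\mathbf 1_B\,dx$ has positive mass, at most $\lambda^{-n}(1+2S)^n$. Consider the compact convex set $T_R=\{p:p_1\ge1,\ |p|\le R\}$. The mass of $|p|^{-n}\mathbf 1_{T_R}\,dp$ increases continuously from $0$ to $\infty$ as $R$ runs over $[1,\infty)$. So the two masses agree for some $R\le C$.

By Brenier's theorem \cite{brenier}, the gradient of a convex function $\psi$ carries the first measure to the second. We may take $\psi$ to be a supremum of affine functions with slopes in $T_R$. It is then defined on $\R^n$, and $\partial_1\psi\ge1$ and $|D\psi|\le R$ almost everywhere. We normalize $\psi(z)=0$. By \cite[Theorem~4.4]{mccann}, the pointwise Hessian satisfies the Jacobian equation $\mu$-almost everywhere:
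\[
\det D^2\psi=\lambda^{-n}(w+\sigma)^n|D\psi|^n .
\]
Since $\Delta\psi\ge(\det D^2\psi)^{1/n}$ and $|D\psi|\ge1$, we get $\lambda\Delta\psi\ge w+\sigma|D\psi|$ almost everywhere in $B$.

The distributional Hessian of $\psi$ is a non-negative matrix measure which dominates the pointwise one. So the measure
\[
\tr(mD^2\psi)+b\cdot D\psi+\nu\,\partial_1\psi
\]
is at least $gw+\nu$ in $B$, and at least $-R\sigma g$ everywhere. Let $\chi\in C_c^\infty(2B)$ satisfy $0\le\chi\le1$, $\chi=1$ in $B$ and $r|D\chi|+r^2|D^2\chi|\le C$. We expand the identity
\[
\int k\,\chi\psi=\int\tr\big(mD^2(\chi\psi)\big)+b\cdot D(\chi\psi)+\nu\,\partial_1(\chi\psi).
\]
Since $|\psi|\le2Rr$ in $2B$, the terms containing derivatives of $\chi$ are bounded by $C(g/r+\sigma g+\nu)\mathbf 1_{2B\setminus B}$. Thus $\int_B(gw+\nu)$ is bounded by the right-hand side of \eqref{eq:cacc}. Taking the supremum over $w$ proves the claim.

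\emph{Hole filling.} With $B=B_2$, inequality \eqref{eq:cacc} gives
\begin{equation}\label{eq:global}
\|g\|_{n'}+\|\nu\|_1\le C .
\end{equation}
For fixed $z$, let $X(r)=\int_Bg^{n'}+(\int_B\nu)^{n'}$. By H\"older's inequality,
\[
\int_{2B\setminus B}(g/r+\sigma g)\le C\|g\|_{L^{n'}(2B\setminus B)} .
\]
We raise \eqref{eq:cacc} to the power $n'$ and use the superadditivity of $t\mapsto t^{n'}$. This gives $X(r)\le C(X(2r)-X(r))+Cr^{n'}$, and hence
\[
X(r)\le\frac C{C+1}X(2r)+r^{n'} .
\]
Since $X$ is bounded by \eqref{eq:global}, iteration gives $X(r)\le Cr^{\beta n'}$ for all $r>0$, with some $\beta\in(0,1)$. So $\omega=\sigma g+\nu$ satisfies
\[
\|\omega\|_1\le C,\qquad\int_{B_r(z)}\omega\le Cr^\beta\quad\text{for all $z$ and $r$}.
\]

\emph{Higher integrability.} Let $\mathsf M$ be the uncentered maximal function of $\omega+|k|$. For $r\le3$ and $x\in2B$,
\[
r^{1-n}\int_{2B}(\omega+r|k|)\le C\min\big(r^{1-n+\beta},\,r\,\mathsf M(x)\big)\le C\,\mathsf M(x)^\vartheta,
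\qquad\vartheta=1-\frac1{n-\beta}.
\]
Note that $1/\vartheta>n'$. Fix $s_1\in(n',1/\vartheta)$ and set $H=\mathsf M^\vartheta$. The weak $L^1$ bound for $\mathsf M$ gives $\|H\|_{L^{s_1}(B_6)}\le C$. Dividing \eqref{eq:cacc} by $r^{n-1}$, we obtain
\[
\frac1{|B|}\int_Bg^{n'}\le C\Big(\frac1{|2B|}\int_{2B}g\Big)^{n'}+\frac C{|2B|}\int_{2B}H^{n'}
\]
for all balls with $2B\subset B_6$. These are the hypotheses of Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{giaquinta}. It provides $s\in(n',s_1)$, depending only on $n$, $s_1$ and the constant above, such that
\[
\|g\|_{L^s(B_2)}\le C\big(\|g\|_{L^{n'}(B_6)}+\|H\|_{L^s(B_6)}\big).
\]
Together with \eqref{eq:global}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $q_0=\max(s',3n/4)<n$, with $s$ from Lemma~\ref{lem:adjoint}. After rescaling and rotating, we may assume that $B=B_1$, $e=e_1$ and $N=1$. Then $\|f\|_{s'}\le C$.

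Let $\mathcal I$ be the disjoint union of the compact sets $\mathcal I_1=\bar B_1\times\mathcal A\times\bar B_1$ and $\mathcal I_2=\bar B_1$. For $\psi\in C_c^\infty(\R^n)$, define $L\psi\in C(\mathcal I)$ by
\begin{align*}
L\psi(x,a,v)&=\tr(aD^2\psi(x))+\sigma(x)\,v\cdot D\psi(x)-f(x)&&\text{on }\mathcal I_1,\\
L\psi(x)&=\partial_1\psi(x)-1&&\text{on }\mathcal I_2 .
\end{align*}
It is enough to find, for a large constant $C_1$, a function $\psi$ with $\|\psi\|_\infty\le C_1$ and $L\psi>0$ on $\mathcal I$. The barrier is then $\psi-C_1$.

Suppose that there is none. The convex set $\{L\psi:\|\psi\|_\infty\le C_1\}$ is then disjoint from the open cone of positive functions in $C(\mathcal I)$. By the Hahn-Banach and Riesz theorems, there is a probability measure $\pi$ on $\mathcal I$ such that $\int L\psi\,d\pi\le0$ whenever $\|\psi\|_\infty\le C_1$.

Let $g$, $m$ and $b$ be the images under $(x,a,v)\mapsto x$ of the measures $\pi$, $a\pi$ and $\sigma(x)v\pi$ on $\mathcal I_1$. Let $\nu$ be the restriction of $\pi$ to $\mathcal I_2$. As measures, $\lambda gI\le m\le\Lambda gI$ and $|b|\le\sigma g$. Define the distribution $k$ as in Lemma~\ref{lem:adjoint}. Then
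\[
\langle k,\psi\rangle\le Q:=\int f\,dg+\nu(\bar B_1)\qquad\text{whenever }\|\psi\|_\infty\le C_1 .
\]
So $k$ is a measure with total variation at most $Q/C_1$.

We mollify $g,m,b,\nu$ at a small scale $\rho$. The resulting functions satisfy the hypotheses of Lemma~\ref{lem:adjoint}, with $\sigma$ replaced by $\sigma_\rho(x)=\sup_{B_\rho(x)}\sigma\mathbf 1_{\bar B_1}$. Indeed, $\|\sigma_\rho\|_n\le2S$ for small $\rho$, since $\sigma$ is continuous on $\bar B_1$. Letting $\rho\to0$, we find that $g\in L^s$ and
\[
\|g\|_s+\nu(\bar B_1)\le CQ/C_1 .
\]
By H\"older's inequality $Q\le CQ/C_1$. If $C_1$ is large, this forces $Q=0$, hence $g=0$ and $\nu=0$. This contradicts $\pi(\mathcal I)=1$.
\end{proof}

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:contact}}

By Alexandroff's theorem \cite[Theorem~14.25]{villani}, at almost every $\xi$ the function $\Phi$ has a second order expansion with a Hessian $J=D^2\Phi(\xi)\ge0$, and
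\begin{equation}\label{eq:alex}
x'=x(\xi)+J\zeta+o(|\zeta|)\qquad\text{for all }x'\in\partial\Phi(\xi+\zeta).
\end{equation}
We keep only such points in $V$. Up to a null set, $V$ is then a countable disjoint union of Borel sets on each of which $x(\cdot)$ is Lipschitz \cite[3.1.8]{federer}. On each piece, any Lipschitz extension of $x(\cdot)$ has derivative $J$ almost everywhere.

(a) It is enough to show that every eigenvalue $j$ of $J$ satisfies
\begin{equation}\label{eq:eig}
\lambda\le j\,\big(n\Lambda t+\sigma(x)|p|+f(x)\big).
\end{equation}
Assume first that $p\in G$. For all $x'\in B$ and $\xi'\in\R^n$,
\[
u(x')\ge\xi'\cdot x'-\tfrac t2|x'|^2-\Phi(\xi'),
\]
with equality at $(x,\xi)$. Let $e$ be a unit eigenvector for $j$ and let $b>0$. Taking $x'=x+z$ and $\xi'=\xi+b(e\cdot z)e$, and expanding in $z$, we find
\[
\big(p,\ (2b-jb^2)\,e\otimes e-tI\big)\in D^{2,-}u(x).
\]
Hence $\lambda(2b-jb^2)\le n\Lambda t+\sigma(x)|p|+f(x)$ whenever $2b-jb^2\ge0$. Letting $b\to\infty$ rules out $j=0$, and $b=1/j$ gives \eqref{eq:eig}.

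If $p\notin G$, then $p\in\Sigma$, and we argue as in \cite{phan}. A Lipschitz map $\Psi:\R^n\to\R^n$ has $D\Psi=0$ almost everywhere on $\Psi^{-1}(\Sigma)$. Indeed, the image of any line parallel to $e_i$ meets $\Sigma$ in a set of zero length. By the one-dimensional area formula, $\partial_i\Psi=0$ at almost every point of that line lying in $\Psi^{-1}(\Sigma)$, and Fubini's theorem applies. We use this for Lipschitz extensions of $p(\cdot)$, and find that $I-tJ=0$ for almost every $\xi\in V$ with $p(\xi)\in\Sigma$. If $t=0$, these points form a null set. If $t>0$, then $j=1/t$ and \eqref{eq:eig} holds.

(b) By maximality, $(p,-tI)\in D^{2,-}u(x)$. Let $(\tilde p,X)$ be another subjet, and let $x'$ be a maximizer for $\Phi(\xi+\zeta)$. Comparing $x'$ with $x$ and using \eqref{eq:alex}, we get
\[
u(x')-u(x)\le(p+\zeta)\cdot(x'-x)=p\cdot J\zeta+o(|\zeta|).
\]
On the other hand, $u(x')-u(x)\ge\tilde p\cdot J\zeta+o(|\zeta|)$. Since $J$ is invertible by (a), we conclude that $\tilde p=p$.

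(c) If $x(\xi)=x(\xi')$ with $\xi\ne\xi'$ in $V$, then $\Phi$ is affine on the segment $[\xi,\xi']$, which contradicts $J>0$. So $x(\cdot)$ is injective on $V$. It remains to apply the area formula \cite[3.2.5]{federer} on each piece and to sum. \qed

\subsection{Proof of Corollary~\ref{cor:holder}}

Replacing $f$ with $f+c\|u\|_\infty$, we may assume that $c=0$. Let $z\in B_{1/2}$ and $r\le1/2$. By \eqref{eq:scaling}, Corollary~\ref{cor:hi} applies to $u-\inf_{B_r(z)}u$ in $B_r(z)$. Taking its constant $C>1$ and rearranging, we obtain
\[
\osc_{B_{r/2}(z)}u\le\Big(1-\frac1C\Big)\osc_{B_r(z)}u+r\gamma+r^{2-n/q}\|f\|_q .
\]
Since $2-n/q>0$, iterating this inequality gives
\[
\osc_{B_r(z)}u\le Cr^\alpha\big(\|u\|_\infty+\gamma+\|f\|_q\big)
\]
for a universal $\alpha\in(0,1)$. The corollary follows. \qed

\begin{thebibliography}{99}\small

\bibitem{brenier} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

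\bibitem{cabre95} X.~Cabr\'e, \emph{On the Alexandroff-Bakelman-Pucci estimate and the reversed H\"older inequality for solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. 48 (1995).

\bibitem{cabre97} X.~Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{ctw} S.~Chen, N.~S. Trudinger and X.-J. Wang, \emph{Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

\bibitem{cil} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{delarue} F.~Delarue, \emph{Krylov and Safonov estimates for degenerate quasilinear elliptic PDEs}, J. Differential Equations 248 (2010).

\bibitem{dk} H.~Dong and N.~V. Krylov, \emph{Aleksandrov's estimates for elliptic equations with drift in Morrey spaces containing $L_d$}, arXiv:2103.03955.

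\bibitem{escauriaza} L.~Escauriaza, \emph{$W^{2,n}$ a priori estimates for solutions to fully non-linear equations}, Indiana Univ. Math. J. 42 (1993).

\bibitem{fs} E.~B. Fabes and D.~W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984).

\bibitem{federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{giaquinta} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{imbert} C.~Imbert, \emph{Alexandroff-Bakelman-Pucci estimate and Harnack inequality for degenerate/singular fully non-linear elliptic equations}, J. Differential Equations 250 (2011); arXiv:0903.1699.

\bibitem{is} C.~Imbert and L.~Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. 18 (2016); arXiv:1306.2429.

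\bibitem{krylov} N.~V. Krylov, \emph{Linear and fully nonlinear elliptic equations with $L_d$-drift}, arXiv:2001.05435.

\bibitem{ks} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

\bibitem{mccann} R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997).

\bibitem{mooney} C.~Mooney, \emph{Harnack inequality for degenerate and singular elliptic equations with unbounded drift}, J. Differential Equations 258 (2015); arXiv:1407.2874.

\bibitem{phan} T.~Phan, \emph{Estimates on fully nonlinear elliptic equations with unrectifiable exceptional gradient sets}, arXiv:2610.12430.

\bibitem{safonov} M.~V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, 229 (2010).

\bibitem{savin} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

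\bibitem{serre} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).

\end{thebibliography}

\end{document}
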